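\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\IC}{\mathcal{IC}}
\newcommand{\BC}{\mathcal{BC}}
\newcommand{\RC}{\mathcal{R}}
\newcommand{\SB}{\mathrm{SB}}
\newcommand{\DB}{\mathrm{DB}}
\newcommand{\HI}{\widetilde{H}_{\IC}}
\newcommand{\HB}{\widetilde{H}_{\BC}}
\newcommand{\nus}{\boldsymbol{\nu}^*}
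\newcommand{\dis}{\widetilde{\boldsymbol{\nu}}^*_{n}}
\newcommand{\sli}{\widetilde{\boldsymbol{\mu}}^*_{n}}
\newcommand{\cS}[1]{\mathcal{S}^{(#1)}}
\newcommand{\toP}{\stackrel{\pr}{\longrightarrow}}

\begin{document}
\title{Asymptotic expansions for blocks estimators:\\ a short proof via pairs of exceedances}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen and Kulik expanded the difference between sliding and disjoint blocks estimators of cluster indices into contributions of \textit{internal} and \textit{boundary} clusters. We give a short proof of their main theorem. Every cluster functional is a sum over \textit{pairs of exceedances}, and this reduces both limits in the theorem to one application of Chebyshev's inequality. The limits hold under a weaker anticlustering condition, and they always cancel, which answers a question of Chen and Kulik. We obtain the stated remainder rate outside a narrow range of logarithmic block sizes. In that range the stated rate can fail, as an example shows, and we prove it with the necessary logarithmic correction.
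\end{abstract}
\tableofcontents

\section{Introduction}
Let $\bX=\{\bX_j,j\in\Z\}$ be a stationary time series in $\R^d$ which is regularly varying. Its large values tend to arrive in groups. A cluster index $\nus(H)$ measures the feature of such a group that is selected by a functional $H$. For instance, the indicator that some coordinate exceeds $1$ in norm gives the candidate extremal index.

Choose a threshold $u_n$ and a block size $r_n$. Put $w_n=\pr(|\bX_0|>u_n)$, $m_n=\lfloor n/r_n\rfloor$ and $\bX_{s,t}=(\bX_s,\dots,\bX_t)$. The disjoint and the sliding blocks statistics for $\nus(H)$ are
\begin{align*}
\dis(H)&=\frac1{nw_n}\sum_{j=1}^{m_n}H(u_n^{-1}\bX_{(j-1)r_n+1,jr_n})\;,\\
\sli(H)&=\frac1{nr_nw_n}\sum_{i=1}^{n-r_n+1}H(u_n^{-1}\bX_{i,i+r_n-1})\;.
\end{align*}
We work in the Peak-over-Threshold regime $r_nw_n\to0$. Limit theory for disjoint blocks is due to Drees and Rootz\'en \cite{DR}; see also \cite[Chapter 10]{KS}. Drees and Neblung \cite{DN} showed that sliding the blocks does not increase the asymptotic variance, and Cissokho and Kulik \cite{CiK} showed that the two variances agree for regularly varying series.

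Chen and Kulik \cite[Theorem 4.1.1]{CK} explained this agreement by expanding $\sli(H)-\dis(H)$. One term collects the clusters confined to a block, and another collects those spread over two adjacent blocks. Each term is of order $1/r_n$, with an explicit constant. Their proof enumerates the positions of a sliding window relative to the exceedances. It then uses limit theorems for unbounded functionals of one block from \cite{CKa}, develops their counterparts for two blocks, and bounds the variance of each term. We know of no other proof.

\paragraph{The goal of the paper.}
We derive this expansion from an elementary identity. Apart from textbook probability, only two results are quoted: the time change formula for the tail process, and the covariance inequality for bounded mixing variables. No lemma of \cite{CK} or \cite{CKa} is used.

\subsection{Tools for the expansion}
\paragraph{Pairs of exceedances.}
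Take a difference of $H$ at each end of a window:
\begin{equation}\label{eq:h}
h(\bx_{s,t})=H(\bx_{s,t})-H(\bx_{s+1,t})-H(\bx_{s,t-1})+H(\bx_{s+1,t-1})\;,\qquad s\le t\;,
\end{equation}
where $H$ of an empty window is $0$. This vanishes unless both ends are exceedances, and $H$ of a window is the sum of $h$ over its subwindows. A pair at distance $k<r_n$ lies in $r_n-k$ sliding blocks, and it lies in one disjoint block unless a block boundary separates it. The difference of the estimators is therefore a sum over pairs with deterministic weights.

\paragraph{One lag at a time.}
The anticlustering condition of \cite{CK} concerns pairs of exceedances, so it disposes of the large lags at once. At a fixed lag, $h$ is a bounded function of finitely many observations. Its mean converges by the definition of the tail process. No convergence of cluster measures is needed, and the boundary clusters are obtained by subtraction.

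\paragraph{Related ideas.}
Telescoping a cluster functional at one end is classical; see Yun \cite{Yun}, Segers \cite{Seg} and \cite[Section 3]{PS}. Doing so at both ends is M\"obius inversion \cite{Rota} on intervals. The weights $r_n-k$ are the Bartlett weights known from overlapping batch means \cite{MS}, where $H$ is the square of a sum. The summation over the first exceedance in Lemma~\ref{lem:kappa} is a standard Palm argument; see \cite{PS,Pla}. We have not found \eqref{eq:h} applied to the comparison of blocks estimators of cluster indices. The division into internal clusters, boundary clusters and a remainder is that of \cite{CK}.

\subsection{Structure of the paper}
Section~\ref{sec:prel} lists the assumptions, Section~\ref{sec:clusters} defines the terms of the expansion, and Section~\ref{sec:main} states the results. The main theorem is proved in Section~\ref{sec:I}, which is deterministic, and Section~\ref{sec:II}. Section~\ref{sec:III} contains a counterexample and plays no part in that proof.

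\subsection{What is missing?}
Theorem 4.1.1 of \cite{CK} cannot be proved word for word. (All numbering refers to the arXiv version of September 2023.) Three adjustments are needed.
\begin{itemize}
\item \textit{The remainder.} It is stated there as $O_P(r_n/n+r_n^{-(\gamma+4)})$. We prove this, without the term $r_n/n$, under the mild condition \eqref{eq:slack}, which is automatic if $r_n/\log n\to\infty$. Without \eqref{eq:slack} the stated rate is false in general (Proposition~\ref{prop:example}), and we prove $o_P(r_n^{-(\gamma+4)}\log r_n)$ instead.
\item \textit{The sign.} The left-hand side is printed as disjoint minus sliding. The definitions of the terms, and the decomposition in \cite[Section 6.4]{CK}, correspond to sliding minus disjoint. We use the latter.
\item \textit{Continuity.} Almost sure continuity of $H$ at the tail process must be understood to include its finite windows. It is used in this way in \cite{CK}, and the theorem fails otherwise (Remark~\ref{rem:cont}).
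\end{itemize}
The supplementary results of \cite{CK} on piecewise stationary series and on large blocks are not considered here.

\section{Preliminaries}\label{sec:prel}
\subsection{Notation}
We write $r,u,w,m$ for $r_n,u_n,w_n,m_n$ and assume throughout that
\begin{equation}\label{eq:R}
u\to\infty\;,\quad r\to\infty\;,\quad nw\to\infty\;,\quad r/n\to0\;,\quad rw\to0\;.
\end{equation}
Let $\ell_0$ be the space of sequences in $(\R^d)^\Z$ that tend to zero at $\pm\infty$. A window $\bx_{s,t}$ is viewed as an element of $\ell_0$ by padding it with zeros. An \textit{exceedance} of $\bx$ is an index $j$ with $|\bx_j|>1$; for the data, the word refers to $u^{-1}\bX$. For $\bx\in\ell_0$, let $\mathcal{E}(\bx)$ be the number of exceedances, and list them as
\[
T_{\min}=T^{(1)}<\dots<T^{(\mathcal{E})}=T_{\max}\;.
\]
The cluster length is $\mathcal{L}=T_{\max}-T_{\min}+1$, or $0$ if there is no exceedance.

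\subsection{Tail process and cluster indices}
Regular variation provides a tail process $\bY$, with $|\bY_0|>1$, such that for all $s\le t$ the law of $u^{-1}\bX_{s,t}$ given $|\bX_0|>u$ converges weakly to that of $\bY_{s,t}$ \cite{BS}. We use the time change formula of \cite{BS} in the form of \cite[Lemma 2.2]{PS}: for $s\in\Z$ and bounded measurable $f$,
\begin{equation}\label{eq:tc}
\E\big[f\big((\bY_{j+s})_{j\in\Z}\big)\ind{|\bY_s|>1}\big]=\E\big[f(\bY)\ind{|\bY_{-s}|>1}\big]\;.
\end{equation}
As in \cite[Section 2.5]{CK}, the cluster index of a functional $G$ is
\[
\nus(G)=\E\big[G(\bY)\ind{T_{\min}(\bY)=0}\big]\;.
\]

\subsection{Classes of functions}
\begin{assumption}\label{ass:H}
For $\gamma\ge0$, the class $\mathcal{H}(\gamma)$ consists of the measurable, shift-invariant maps $H:\ell_0\to\R$ with the following properties.
\begin{itemize}
\item[\rm(i)] For all $s\le t$, the restriction of $H$ to $(\R^d)^{t-s+1}$ is almost surely continuous at $\bY_{s,t}$.
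\item[\rm(ii)] $H(\bx)=0$ if $\bx$ has no exceedance, and $H(\bx)=H(\bx_{T_{\min},T_{\max}})$ otherwise.
\item[\rm(iii)] $|H|\le C_H\mathcal{L}^\gamma$ for a constant $C_H$.
\end{itemize}
\end{assumption}
The limits in the expansion involve two functionals introduced in \cite{CK}:
\begin{align*}
\HI(\bx)&=\sum_{l=1}^{\mathcal{E}(\bx)-1}\big(T^{(l+1)}-T^{(l)}\big)\big\{H(\bx_{-\infty,T^{(l)}})+H(\bx_{T^{(l+1)},\infty})-H(\bx)\big\}\;,\\
\HB(\bx)&=\sum_{i=1}^{\mathcal{L}(\bx)-1}\big\{H(\bx)-H(\bx_{-\infty,i-1})-H(\bx_{i,\infty})\big\}\;.
\end{align*}

\subsection{Anticlustering condition}
Condition $\cS{\beta}$, which comes from \cite{CKa}, requires that for all $a,b>0$
\[
\lim_{K\to\infty}\limsup_{n\to\infty}\frac1w\sum_{k=K}^{3r}k^\beta\,\pr(|\bX_0|>au,\,|\bX_k|>bu)=0\;.
\]
By the convention of \cite[Remark 2.2]{CK}, the range of summation is a fixed multiple of $r$. The range $3r$ is also used there, in the proof of Lemma 6.4.3.

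Put $p_k=\pr(|\bX_0|>u,|\bX_k|>u)$. Since $p_k\le w$ and $r\to\infty$, condition $\cS{\beta}$ gives
\begin{equation}\label{eq:S}
\sum_{k=1}^{3r}k^\beta p_k=O(w)\;,\qquad q_n:=\sum_{k=r+1}^{3r}p_k=o(wr^{-\beta})\;.
\end{equation}
By Fatou's lemma it also gives $\sum_{k\in\Z}\pr(|\bY_k|>\epsilon)<\infty$ for each $\epsilon>0$. Hence $\bY\in\ell_0$ almost surely.

\subsection{Dependence assumptions}
Let $\alpha_j$ be the supremum of $|\pr(A\cap B)-\pr(A)\pr(B)|$ over $A\in\sigma(\bX_t,t\le0)$ and $B\in\sigma(\bX_t,t\ge j)$. If $\xi$ and $\xi'$ are bounded and measurable with respect to these two $\sigma$-fields, then \cite{Ibr}
\begin{equation}\label{eq:cov}
|\mathrm{Cov}(\xi,\xi')|\le4\|\xi\|_\infty\|\xi'\|_\infty\,\alpha_j\;.
\end{equation}
We assume that, for some $C>0$,
\begin{equation}\label{eq:mix}
\alpha_j=O(e^{-Cj})\;,\qquad e^{-Cr}=o(rw)\;.
\end{equation}
This is the assumption of \cite[Section 2.9]{CK}, where the second relation appears raised to a positive power.

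\section{Internal and boundary clusters}\label{sec:clusters}
\subsection{The clusters statistics}
Let $I_j=\{(j-1)r+1,\dots,jr\}$. Call this block \textit{occupied} if it contains an exceedance and \textit{empty} otherwise, and let $A_j$ be the event that it is occupied. Then $\pr(A_j)\le rw$. Following \cite[Section 3]{CK}, set
\[
\SB_j=\sum_{i\in I_j}H(u^{-1}\bX_{i,i+r-1})\;,\qquad \DB_j=rH(u^{-1}\bX_{(j-1)r+1,jr})\;,
\]
and define the internal and the boundary clusters statistics by
\begin{align*}
\IC&=\sum_{j=2}^{m-1}(\SB_{j-1}+\SB_j-\DB_j)\ind{A_{j-1}^c\cap A_j\cap A_{j+1}^c}\;,\\
\BC&=\sum_{j=2}^{m-1}(\SB_{j-1}+\SB_j+\SB_{j+1}-\DB_j-\DB_{j+1})\ind{A_{j-1}^c\cap A_j\cap A_{j+1}\cap A_{j+2}^c}\;.
\end{align*}
The remainder $\RC$ is defined by
\begin{equation}\label{eq:exp}
\sli(H)-\dis(H)=\frac{\IC}{nrw}+\frac{\BC}{nrw}+\frac{\RC}{nrw}\;.
\end{equation}

\subsection{Runs of occupied blocks}\label{sec:runs}
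Let $G_n$ be the event that $I_1,I_2,I_m,I_{m+1}$ are empty. Since $\pr(G_n^c)\le4rw\to0$, any $o_P$ or $O_P$ statement may be checked on $G_n$. On this event the ends of the sample contribute nothing, and
\[
nrw\{\sli(H)-\dis(H)\}=\sum_{j=2}^{m-1}D_j\;,\qquad D_j:=\SB_j-\DB_j\;.
\]
In particular, it is immaterial whether the first and last blocks are trimmed from the estimators, as they are in \cite[Section 3.1]{CK}.

A \textit{run} is a maximal string of consecutive occupied blocks among $I_1,\dots,I_m$. We have $D_j=0$ unless $I_j$ or $I_{j+1}$ is occupied. So the last sum splits over the runs, and a run $I_j,\dots,I_{j+\ell-1}$ of length $\ell$ contributes $D_{j-1}+\dots+D_{j+\ell-1}$, in which $\DB_{j-1}=0$. Thus, on $G_n$, the terms $\IC$, $\BC$ and $\RC$ are the total contributions of the runs with $\ell=1$, $\ell=2$ and $\ell\ge3$, respectively.

\section{Asymptotic expansions}\label{sec:main}
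\subsection{Small blocks scenario}
The setting of \cite[Theorem 4.1.1]{CK} is the case $\beta=2\gamma+3$ of the next result. In that case $r^{\gamma-\beta-1}=r^{-(\gamma+4)}$.

\begin{theorem}\label{thm:main}
Let $\bX$ be stationary and regularly varying, and let $H\in\mathcal{H}(\gamma)$. Suppose that \eqref{eq:R}, \eqref{eq:mix} and $\cS{\beta}$ hold, where $\beta\ge\gamma+1$. The terms of the expansion \eqref{eq:exp} behave as follows.
\begin{itemize}
\item[\rm(a)] $\IC/(nw)\toP\nus(\HI)$.
\item[\rm(b)] $\BC/(nw)\toP\nus(\HB)$, provided that $r/(nw)\to0$.
\item[\rm(c)] $\RC/(nrw)=o_P(r^{\gamma-\beta-1}\log r)$. Moreover, $\RC/(nrw)=O_P(r^{\gamma-\beta-1})$ if
\begin{equation}\label{eq:slack}
r^\beta\alpha_r=O(w)\;.
\end{equation}
\end{itemize}
\end{theorem}
\begin{proof}
Part (c) is Lemma~\ref{lem:rem}, and it implies $\RC=o_P(nw)$. Lemma~\ref{lem:rep} shows that, on $G_n$,
\[
\IC=W-U\;,\qquad \BC=V-W-\RC\;,
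\]
for three explicit sums over pairs. By Lemma~\ref{lem:UVW}, the sums $U,V,W$ divided by $nw$ converge to $\kappa,\kappa,0$, the second one when $r/(nw)\to0$. Lemma~\ref{lem:kappa} gives $\kappa=\nus(\HB)=-\nus(\HI)$.
\end{proof}

The two limits are opposite. This answers the question raised at the end of \cite[Remark 4.1]{CK}.
\begin{corollary}
Under the assumptions of Theorem~\ref{thm:main}, if $r/(nw)\to0$, then
\[
r\{\sli(H)-\dis(H)\}\toP0\;.
\]
\end{corollary}

\subsection{Comments on the assumptions}
Condition \eqref{eq:slack} holds for finitely dependent series, and whenever $Cr\ge\log(1/w)+\beta\log r$. Since $nw\to\infty$, this covers all block sizes with $r/\log n\to\infty$. Assumption \eqref{eq:mix} already forces $Cr\ge\log(1/w)-\log r$ for large $n$. So only block sizes within $O(\log r)$ of $C^{-1}\log(1/w)$ can violate \eqref{eq:slack}. For those, the logarithm in (c) cannot be dropped.

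\begin{proposition}\label{prop:example}
Let $H=\ind{\mathcal{E}>0}$, so that $\gamma=0$. There are a stationary, regularly varying series and sequences $r_n,u_n$ satisfying \eqref{eq:R}, \eqref{eq:mix}, $\cS{3}$ and $r/(nw)\to0$ such that, along a subsequence, $r/n=o(r^{-4})$ and
\[
\frac{\RC}{nrw}=-(2+o_P(1))\,r^{-4}\sqrt{\log_2r}\;.
\]
In particular, the remainder is not $O_P(r/n+r^{-4})$.
\end{proposition}
The discrepancy with \cite{CK} arises in the proof of Lemma 6.4.3 there. The estimate $\pr(A_1\cap A_3)=o(r\cdot r^{-(2\gamma+3)}w)$ is derived, but its first factor $r$ is absent from the next display.

\begin{remark}\label{rem:cont}
In \cite{CK}, $H$ is required to be continuous with respect to the law of $\bY$, and this is applied to windows of $\bY$, for example in the proof of Corollary 5.3.6. Assumption~\ref{ass:H}(i) makes that reading explicit. Continuity at the whole sequence $\bY$ alone would not suffice. Indeed, let $X_t=\max(\xi_t,\xi_{t+1})$ with i.i.d.\ regularly varying positive integers $\xi_t$, and let $u$ be an integer. Let $H(\bx)$ indicate that $\bx$ has exactly one exceedance and that its value is irrational. Since $\bY$ has two exceedances, $H$ vanishes near $\bY$. It also vanishes on all windows of the data, so $\IC=0$. Yet $\HI(\bY)=2$ almost surely.
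\end{remark}

\section{Proofs I - Representations by pairs of exceedances}\label{sec:I}
\subsection{Cluster functionals}
\begin{lemma}\label{lem:pairs}
Let $H\in\mathcal{H}(\gamma)$ and $\bx\in\ell_0$, and define $h$ by \eqref{eq:h}.
\begin{itemize}
\item[\rm(i)] $|h(\bx_{s,t})|\le4C_H(t-s+1)^\gamma\,\ind{|\bx_s|>1,\,|\bx_t|>1}$.
\item[\rm(ii)] $H(\bx_{a,b})=\sum_{a\le s\le t\le b}h(\bx_{s,t})$, where $a=-\infty$ and $b=\infty$ are allowed.
\item[\rm(iii)] If $T_{\min}(\bx)=0$, then $\HB(\bx)=-\HI(\bx)=\sum_{s<t}(t-s)h(\bx_{s,t})$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Deleting an endpoint which is not an exceedance does not change $H$. So the four terms in \eqref{eq:h} cancel in pairs unless both endpoints are exceedances. Each term is bounded by $C_H(t-s+1)^\gamma$.

(ii) For finite $a,b$, the sum over $t$ telescopes to $H(\bx_{s,b})-H(\bx_{s+1,b})$. The sum over $s$ then telescopes to $H(\bx_{a,b})$. The infinite case follows because $\bx$ has finitely many exceedances.

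(iii) By (ii),
\[
H(\bx)-H(\bx_{-\infty,i-1})-H(\bx_{i,\infty})=\sum_{s<i\le t}h(\bx_{s,t})\;.
\]
Sum over $0<i\le T_{\max}$. On the right, each pair of exceedances is counted $t-s$ times. On the left we get $\HB(\bx)$. We also get $-\HI(\bx)$, since for $T^{(l)}<i\le T^{(l+1)}$ the left side equals $H(\bx)-H(\bx_{-\infty,T^{(l)}})-H(\bx_{T^{(l+1)},\infty})$.
\end{proof}

\subsection{Blocks statistics}
Write $h_{s,t}=h(u^{-1}\bX_{s,t})$. For $0\le k<r$, let $J_k$ consist of the last $k$ points of each of $I_1,\dots,I_m$, so that $|J_k|=km$. For $s\in I_j$, let $F_s=A_{j-1}\cup A_{j+1}$. Define
\begin{equation}\label{eq:UVW}
U_k=k\sum_{s=1}^{mr}h_{s,s+k}\;,\qquad V_k=r\sum_{s\in J_k}h_{s,s+k}\;,\qquad W_k=k\sum_{s=1}^{mr}h_{s,s+k}\ind{F_s}\;,
\end{equation}
and let $U,V,W$ be their sums over $1\le k<r$.

\begin{lemma}\label{lem:rep}
On $G_n$ we have $\IC+\BC+\RC=V-U$ and $\IC=W-U$.
\end{lemma}
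\begin{proof}
Expand each term of the two estimators by Lemma~\ref{lem:pairs}(ii). Only pairs of exceedances $(s,s+k)$ with $0\le k<r$ appear. On $G_n$, such a pair lies in exactly $r-k$ sliding blocks. It lies in one disjoint block if $s\notin J_k$, and in none otherwise. So the coefficient of $h_{s,s+k}$ in $nrw\{\sli(H)-\dis(H)\}$ is
\[
r-k-r\ind{s\notin J_k}=r\ind{s\in J_k}-k\;.
\]
This is the first identity.

Now suppose that $I_{j-1}$ and $I_{j+1}$ are empty. The windows in $\SB_{j-1}+\SB_j$ include all those that meet $I_j$, and they contain no exceedance outside $I_j$. The same count gives
\[
\SB_{j-1}+\SB_j-\DB_j=-\sum_{k=1}^{r-1}k\sum_{s\in I_j}h_{s,s+k}\;,
\]
where the terms with $s+k\in I_{j+1}$ are zero. Both sides vanish if $I_j$ is empty. Summing over all such $j$ gives the second identity.
\end{proof}

\section{Proofs II - Limit theorems for the clusters statistics}\label{sec:II}
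The assumptions of Theorem~\ref{thm:main} are in force in this section. For $k\ge1$ put $\eta_k=\E[h(\bY_{0,k})]$.

\subsection{A fixed lag}
\begin{lemma}\label{lem:lln}
Fix $k\ge1$. If $J=J(n)\subset\Z$ is a finite deterministic set and $|J|w\to\infty$, then
\[
\frac1{|J|w}\sum_{s\in J}h_{s,s+k}\toP\eta_k\;.
\]
\end{lemma}
\begin{proof}
On windows of length $k+1$, the function $h$ is bounded by a constant $M$, is almost surely continuous at $\bY_{0,k}$, and vanishes unless the first coordinate is an exceedance. So the mean of the left side is $\E[h_{0,k}\mid|\bX_0|>u]$, which tends to $\eta_k$.

Let $c_i=|\mathrm{Cov}(h_{0,k},h_{i,i+k})|$. For $0\le i\le2r$ use $c_i\le M^2(p_i+w^2)$. For $i>2r$ use $c_i\le4M^2\alpha_{i-k}$, which is \eqref{eq:cov}. By \eqref{eq:S} and \eqref{eq:mix},
\[
\sum_{i\ge0}c_i=O(w+rw^2+e^{-2Cr})=O(w)\;,
\]
since $e^{-2Cr}=o(re^{-Cr}w)$. The variance of the left side is thus $O(1/(|J|w))$, and Chebyshev's inequality concludes the proof.
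\end{proof}

\subsection{Summation over the lags}
\begin{lemma}\label{lem:kappa}
The series $\kappa=\sum_{k\ge1}k\eta_k$ converges absolutely, and $\kappa=\nus(\HB)=-\nus(\HI)$.
\end{lemma}
\begin{proof}
As above, $\E|h(\bY_{0,k})|=\lim_n\E|h_{0,k}|/w$. Also $\E|h_{0,k}|\le4C_H(k+1)^\gamma p_k$. Hence $\sum_kk\,\E|h(\bY_{0,k})|<\infty$, by Fatou's lemma and \eqref{eq:S}.

For $s\ge0$, apply \eqref{eq:tc} to $f(\bx)=h(\bx_{0,k})\ind{T_{\min}(\bx)=-s}$. Both indicators in \eqref{eq:tc} are then redundant, and we get
\[
\E[h(\bY_{s,s+k})\ind{T_{\min}(\bY)=0}]=\E[h(\bY_{0,k})\ind{T_{\min}(\bY)=-s}]\;.
\]
Multiply by $k$ and sum over $s\ge0$ and $k\ge1$. The same identity with $|h|$ justifies Fubini's theorem. The right side sums to $\kappa$, because $-\infty<T_{\min}(\bY)\le0$. By Lemma~\ref{lem:pairs}(iii), the left side sums to $\nus(\HB)=-\nus(\HI)$.
\end{proof}

\begin{lemma}\label{lem:UVW}
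We have $U/(nw)\toP\kappa$ and $W/(nw)\toP0$. If $r/(nw)\to0$, then $V/(nw)\toP\kappa$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:pairs}(i), each of $\E|U_k|$, $\E|V_k|$, $\E|W_k|$ is at most $4C_H\,nk(k+1)^\gamma p_k$. By $\cS{\beta}$, the total contribution of the lags $k\ge K$, divided by $nw$, therefore tends to zero in $L^1$ as $n\to\infty$ and then $K\to\infty$. So it suffices to treat a fixed $k$.

Lemma~\ref{lem:lln} with $J=\{1,\dots,mr\}$ gives $U_k/(nw)\toP k\eta_k$. If $r/(nw)\to0$, then $|J_k|w=kmw\to\infty$, and the same lemma with $J=J_k$ gives $V_k/(nw)\toP k\eta_k$.

Finally, two adjacent blocks contain at most $i$ pairs at distance $i$ with one point in each. Hence, by \eqref{eq:S},
\begin{equation}\label{eq:adj}
\sum_{s\in I_j}\pr(\{|\bX_s|>u\}\cap F_s)\le2\sum_{i=1}^{2r}ip_i=O(w)\;.
\end{equation}
As $h_{s,s+k}$ is bounded, $\E|W_k|=O(mw)=o(nw)$.
\end{proof}

\subsection{Remainder term}
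\begin{lemma}\label{lem:rem}
Part {\rm(c)} of Theorem~\ref{thm:main} holds.
\end{lemma}
\begin{proof}
Recall Section~\ref{sec:runs}. A run of length $\ell\ge3$ contains $\ell-2$ triples of consecutive blocks. It contributes $\ell+1\le4(\ell-2)$ terms $D_j$, each bounded by $2C_Hr^{\gamma+1}$. So, on $G_n$,
\[
|\RC|\le8C_Hr^{\gamma+1}\sum_{j=1}^m\ind{A_j\cap A_{j+1}\cap A_{j+2}}\;.
\]
With $\pi_n=\pr(A_1\cap A_2\cap A_3)$, Markov's inequality gives $\RC/(nrw)=O_P(r^{\gamma-1}\pi_n/w)$. It remains to show that $\pi_n=o(wr^{-\beta}\log r)$, and that $\pi_n=O(wr^{-\beta})$ under \eqref{eq:slack}. We split the indices $n$ into two classes.

\textit{Indices with $w\le r^{-\beta-2}$.} Let $0\le g<r$. The probability that $A_3$ occurs together with an exceedance among the last $g$ points of $I_1$ is at most $gq_n$. The other points of $I_1$ are at distance more than $r+g$ from $I_3$. Hence
\[
\pi_n\le gq_n+(rw)^2+\alpha_{r+g}\le gq_n+wr^{-\beta}+\alpha_{r+g}\;.
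\]
Under \eqref{eq:slack}, take $g=0$. In general, take $g=\lceil C^{-1}(\beta+1)\log r\rceil$. Then $\alpha_{r+g}=o(wr^{-\beta})$ by \eqref{eq:mix}, and $gq_n=o(wr^{-\beta}\log r)$ by \eqref{eq:S}.

\textit{Indices with $w>r^{-\beta-2}$.} An exceedance in $I_2$ lies in its first half, which is far from $I_3$, or in its second half, which is far from $I_1$. Therefore
\[
\pi_n\le2\,\pr(A_1\cap A_2)\,\pr(A_1)+2\alpha_{\lfloor r/2\rfloor}=O(rw^2+e^{-Cr/2})\;,
\]
because $\pr(A_1\cap A_2)=O(w)$ by \eqref{eq:adj}. Summing $w^2\le p_k+\alpha_k$ over $r<k\le2r$ gives $rw^2\le q_n+r\alpha_r$. Thus $\pi_n=O(q_n+re^{-Cr/2})$. This is $o(wr^{-\beta})$, by \eqref{eq:S} and since $wr^{-\beta}>r^{-2\beta-2}$.
\end{proof}

\section{Proofs III - The counterexample}\label{sec:III}
\begin{proof}[Proof of Proposition~\ref{prop:example}]
We add to an i.i.d.\ sequence rare triples of large values whose span is slightly longer than a block. For $i\ge3$ put
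\[
v_i=\exp(2^i)\;,\qquad k_i=2^i+2i\;,\qquad \lambda_i=i^{-1/2}\,8^{-i}/v_i\;.
\]
Since $8>e^2$, we have $\lambda_i\le e^{-k_i}$. Take independent variables $\zeta_t$ and $B_{i,t}$, $t\in\Z$, which we call \textit{sources}. Here $\pr(\zeta_t>x)=1/x$ for $x\ge1$, and $B_{i,t}$ is Bernoulli with mean $\lambda_i$. Set
\[
X_t=\max\Big\{\zeta_t,\ \sup_{i\ge3}2v_i\max(B_{i,t},B_{i,t-k_i/2},B_{i,t-k_i})\Big\}\;.
\]
This series is stationary, and finite by the Borel--Cantelli lemma. Since $\sum_{i:2v_i>x}\lambda_i=o(1/x)$, it is regularly varying with the same tail process as $\{\zeta_t\}$, and $\pr(X_0>x)\sim1/x$.

Let $n_i=\lceil v_i^{3/2}\rceil$. For $n_i\le n<n_{i+1}$ take $r=2^i$ and $u=v_i$. Then $w\sim e^{-r}$, so \eqref{eq:R} holds and $r/(nw)\to0$.

\textit{Mixing.} Reset all $B_{i,t}$ with $t\le0$ to zero. For $j\ge1$, the modified sequence $\{X_t,t\ge j\}$ is independent of the original $\{X_t,t\le0\}$. It differs from the unmodified one with probability at most
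\[
\sum_i(k_i-j+1)_+\lambda_i\le\sum_{k\ge j}(k-j+1)e^{-k}=O(e^{-j})\;.
\]
So $\alpha_j=O(e^{-j})$, and \eqref{eq:mix} holds with $C=1$.

\textit{Anticlustering.} Fix $a,b,c>0$. For large $n$ and $k\ge1$, the event $\{X_0>au,X_k>bu\}$ is caused either by two distinct sources or by a single $B_{l,t}$ with $l\ge i$. The first possibility has probability $O(w^2)$, uniformly in $k$. The probabilities of the second sum over $k$ to at most $3\sum_{l\ge i}\lambda_l=O(\lambda_i)$. Hence
\[
\sum_{1\le k\le cr}k^3\,\pr(X_0>au,X_k>bu)=O(r^4w^2+r^3\lambda_i)=o(w)\;.
\]
Thus $\cS{3}$ holds, with any multiple of $r$ as the range of summation.

\textit{The remainder.} Let $n=n_i$, so that $r/n=o(r^{-4})$. Consider the exceedances in $[1,n+r]$. The probability that one of them is caused by some $B_{l,t}$ with $l>i$, or that two distinct sources cause exceedances within distance $2r$, is
\[
O(n\lambda_{i+1}+nrw^2)=O(rv_i^{-1/2})\to0\;.
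\]
Outside this event, and on $G_n$, each run is produced by a single source. It has at most three blocks, and it has three exactly when the source is $B_{i,t}$ with $t$ among the last $2i$ points of a block. The exceedances $t$, $t+k_i/2$, $t+k_i$ have gaps at most $r$, so $k_i+r$ sliding blocks contain at least one of them. Such a run therefore contributes $k_i+r-3r=2i-r$.

With probability tending to one, then, $\RC=(2i-r)N$, where $N$ is the sum of $B_{i,t}$ over the last $2i$ points of $I_3,\dots,I_{m-3}$. The variable $N$ is binomial with mean $2i(m-5)\lambda_i\to\infty$, so $N/\E[N]\toP1$. Since $8^i=r^3$ and $v_iw\to1$,
\[
\frac{\RC}{nrw}=-(1+o_P(1))\,\frac{2i\lambda_i}{rw}=-(2+o_P(1))\,r^{-4}\sqrt{i}\;,\qquad i=\log_2r\;.\qedhere
\]
\end{proof}

\end{document}
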